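\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}\newcommand{\cb}{\mathcal B}\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}\newcommand{\cf}{\mathcal F}\newcommand{\cg}{\mathcal G}
\newcommand{\cm}{\mathcal M}\newcommand{\cp}{\mathcal P}\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}\newcommand{\ct}{\mathcal T}\newcommand{\cy}{\mathcal Y}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}\newcommand{\wh}{\widehat}

\begin{document}

\noindent
{\Large\bf On the quasi-regularity of non-sectorial Dirichlet forms without comparison of capacities}

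\vspace{7mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
Let $X$ be a right process associated with a generalized Dirichlet form $\ca-\Lambda$, where $\ca$ is a semi-Dirichlet form and $\Lambda$ generates a right process $Z$. We prove that $X$ is special standard if and only if $Z$ is special and stochastically continuous in the capacity of the form, which is then quasi-regular. Both conditions hold when $Z$ is a Feller process, a L\'evy process or a continuous flow, and in these cases $X$ exists if and only if $\ca$ is quasi-regular. This extends Fitzsimmons' theorem to time-dependent Dirichlet forms, a case left open by Beznea and Trutnau. We also show that the reference process assumed in their criterion exists automatically. Counterexamples show that neither condition on $Z$ can be omitted, and that a quasi-regular generalized Dirichlet form need not have a standard process.}

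\section{Introduction}

The generalized Dirichlet forms of Stannat \cite{St} have the shape $\ce=\cq-\Lambda$, where $\cq$ is a coercive closed form and $\Lambda$ generates a contraction semigroup which is subject to no sector condition. They include the (semi-)Dirichlet forms of \cite{MR}, \cite{MOR} and the time-dependent forms of \cite{O}, \cite{RT}. To use their potential theory one needs the form to be {\it quasi-regular} and its process to be {\it standard}. In the sectorial case both properties come for free once there is an associated right process, by a theorem of Fitzsimmons \cite{Fi}. We ask how far this remains true without the sector condition.

Beznea and Trutnau \cite[Theorem 3.3]{BT} obtained both properties, for a right process $X$ associated with $\ce$, under three hypotheses. The form $\ce$ dominates a semi-Dirichlet form $\ca$ (conditions $(C1)$, $(C2)$ below); $\ca$ is associated with a second right process; and every $\ca$-nest is a nest for $X$ (condition $(A2)$). The last hypothesis fails already for the heat operator. They therefore left the time-dependent case open, and suggested treating it by comparison with a time-dependent reference process. The later criteria in \cite{PT} and \cite{BCR} produce Hunt processes, but they start from strict quasi-regularity, respectively from a Lyapunov function and a local Feller property of the resolvent of $X$.

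Our main result, Theorem \ref{main}, replaces $(A2)$ by a necessary and sufficient condition when $\cq=\ca$ and $\Lambda$ generates a right process $Z$. We show that $X$ is special (its filtration is quasi-left continuous) exactly when $Z$ is, and that $X$ is special standard exactly when, in addition, $Z$ is stochastically continuous in capacity. If $Z$ is a Feller process, a L\'evy process on a Banach space or a continuous flow, there is nothing to verify, and the existence of $X$ is equivalent to the quasi-regularity of $\ca$ (Corollary \ref{feller}). The time shift is such a flow. So the time-dependent case is settled, with no reference process and no hypothesis on capacities (Corollary \ref{time}). The proof rests on the fact that the Yosida approximations of $X$ and $Z$ are asymptotically equal on $D(\ca)$, in a norm which controls the paths of $X$ (Lemma \ref{key}).

For arbitrary $\cq$ and $\Lambda$ we prove that $(C1)$ and $(C2)$ alone force $\ca$ to be quasi-regular (Theorem \ref{ref}). For $\ce=\ca$ this is Fitzsimmons' theorem. We deduce that in \cite[Theorem 3.3]{BT} either the second process or $(C2)$ may be dropped, and that $X$ is even special (Theorem \ref{a2}). Some hypothesis in place of $(A2)$ is unavoidable. In subsection \ref{counter} we show that it is not enough for $X$ to have the nests of a time-dependent reference process, nor for $Z$ to be a Hunt process with continuous paths. There we also answer in the negative the question, recorded in \cite[Section 2.1]{PT}, whether quasi-regularity alone yields a standard process.

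The tools are developed in section \ref{crit}. The function space used there comes from Stannat's condition D3, and Theorem \ref{criterion} is in the line of the characterizations of standardness in \cite{LJ}, \cite[Section 16]{GS} and \cite[Chapter 3]{BB}. The compactification in Theorem \ref{ref} is a variant of Ray's.

\section{Criteria for standardness}\label{crit}

Let $(E,\ct)$ be a metrizable Lusin space with Borel $\sigma$-algebra $\cb$, let $\mu$ be a $\sigma$-finite measure on $E$, and let $H=L^2(E,\mu)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $(\ce,\cf)$ be a generalized Dirichlet form on $H$ with sectorial part $(\cq,D(\cq))$, sub-Markovian resolvent $(G_\alpha)$ and adjoint resolvent $(\wh G_\alpha)$. Put $\|u\|_\cq^2=\cq_1(u,u)$. We use the following facts from \cite[I.2, I.3]{St}. There is a constant $\kappa$ such that
\begin{equation}\label{form}
\|u\|_\cq^2\le\ce_1(u,u),\qquad |\ce_1(u,v)|\le\kappa\|u\|_\cf\|v\|_\cq,\qquad u\in\cf,\ v\in D(\cq).
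\end{equation}
The map $u\mapsto\ce_1(u,\cdot)$ is an isomorphism of $\cf$ onto $D(\cq)'$ which sends $G_1g$ to $(g,\cdot)$, and $G_1(H)$ is dense in $\cf$. Finally, $\wh G_1g\in D(\cq)$, $\|\wh G_1g\|_\cq^2\le(g,\wh G_1g)$, and $\ce_1(u,\wh G_1g)=(u,g)$ for $u\in\cf$. Every strongly continuous sub-Markovian contraction resolvent on $H$ arises in this way, with $\cq=0$ and $D(\cq)=H$.

Write $G^{(\alpha)}=\alpha G_{\alpha+1}$, and let $\cp$ be the cone of 1-excessive elements, i.e. of all $e\in H$ with $G^{(\alpha)}e\le e$ for $\alpha>0$. It is weakly closed, its elements are nonnegative, and $e\wedge(e'+c)\in\cp$ for $e,e'\in\cp$, $c\ge0$. Define
$$
N(u):=\inf\{\|e\| \mid e\in\cp,\ |u|\le e\}\in[0,\infty].
$$
Then $N$ is monotone in $|u|$, countably subadditive and, by weak compactness, lower semicontinuous on $H$. We have $\|u\|\le N(u)$, with equality on $\cp$, as well as $N(G_1g)\le\|g\|$ and $N(G^{(\alpha)}u)\le N(u)$. If $N(u)<\infty$, then $N(|u|\wedge\eps)\to0$ as $\eps\to0$.

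Let $\cc$ be the closure of $G_1(H)$ with respect to $N$. By the above, $u\in\cc$ if and only if $N(u-G^{(\alpha)}u)\to0$ as $\alpha\to\infty$. The next lemma is obtained by the penalization method of \cite[III.1]{St}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $\cf$ is continuously and densely embedded in $\cc$, and $N(\wh G_1g)\le\|g\|$ for $0\le g\in H$.
\item[(ii)] For $h\in\cf$ there are $0\le\wh g_k\in H$ such that $(\wh G_1\wh g_k)_k$ is bounded in $D(\cq)$ and increases to a majorant of $h$.
\item[(iii)] Let $0\le g\in H$, $e\in\cp$, $c\ge0$. If $G_1g\le e+c$ on $\{g>0\}$, then $G_1g\le e+c$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For $h\in H$ the map $e\mapsto G^{(k)}(h\vee e)$ is a monotone strict contraction of $H$. Its fixed point is $e_k=G_1g_k$ with $g_k=k(h-e_k)^+$. Thus $(g_k,e_k)\le(g_k,h)$ and $e_k\ge G^{(k)}h$. For $l\ge k$ we have $e_k=G_{l+1}(le_k+g_k)\le G^{(l)}(h\vee e_k)$, so $e_k\le e_l$ by iteration. If $(e_k)$ is bounded in $H$, its limit is therefore a majorant of $h$ in $\cp$. For $h\in\cf$, (\ref{form}) gives
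$$
\|e_k-h\|_\cq^2\le(g_k,e_k-h)-\ce_1(h,e_k-h)\le\kappa\|h\|_\cf\|e_k-h\|_\cq .
$$
Applying this to $\pm h$ we get $N(h)\le2(\kappa+1)\|h\|_\cf$. For $h=\wh G_1g$ we have $\|e_k\|^2\le(g_k,e_k)\le(g_k,h)=(e_k,g)$.

$(ii)$ The construction applies to the positivity preserving resolvent $(\wh G_\alpha)$. It gives $\wh e_k=\wh G_1\wh g_k$ with $\|\wh e_k\|_\cq^2\le(\wh g_k,h)=\ce_1(h,\wh e_k)\le\kappa\|h\|_\cf\|\wh e_k\|_\cq$.

$(iii)$ Put $u=G_1g$ and $z=(u-e-c)^+$. As $u-z\in\cp$, we have $z-G^{(n)}z\le u-G^{(n)}u=G_{n+1}g$. Hence $\|z\|^2\le((n+1)G_{n+1}g,z)\to(g,z)=0$.
\end{proof}

Fix a $\mu$-integrable Borel function $f_o$ with $0<f_o\le1$, and put $\lambda=f_o\cdot\mu$ and $p=G_1f_o$, so that $0<p\le1$. Let $p_j=G_1(f_o1_{B_j})$, where $(B_j)$ is a countable algebra generating $\cb$. The span of the $p_j$ is dense in $\cf$ and in $\cc$. So for uniformly bounded functions $\eta_k$,
\begin{equation}\label{weight}
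N(p\eta_k)\to0\quad\Longrightarrow\quad N(u\eta_k)\to0\ \mbox{ for all }u\in\cc.
\end{equation}
By \cite[III. Propositions 1.7, 2.10]{St}, an increasing sequence $(F_k)$ of closed sets is an {\it $\ce$-nest} if and only if $N(p1_{E\setminus F_k})\to0$. Exceptional sets and quasi-continuous (q.c.) functions are defined through nests as usual. The form is {\it quasi-regular} if there is a nest of compact sets, a dense subset of $\cf$ has q.c. versions, and countably many q.c. versions of elements of $\cf$ separate the points outside an exceptional set.

We shall apply \cite[IV. Theorem 2.2]{St}: a quasi-regular form is associated with a $\mu$-tight special standard process provided that it satisfies {\bf D3}. This condition asks for a linear space $\cy\subset H\cap L^\infty$ such that $\cy\cap\cf$ is dense in $\cf$, the least 1-excessive majorant of $\alpha G_\alpha u-u$ tends to $0$ in $H$ for $u\in\cy$, and the closure of $\cy$ in $L^\infty$ is stable under $u\mapsto u\wedge c$, $c\ge0$.

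A bounded Borel function $f$ is called a {\it multiplier} if $f\cc\subset\cc$. The multipliers form an algebra containing the constants. We consider the lattice condition
\begin{itemize}
\item[(L)] $u\wedge c\in\cc$ for all $u\in\cc$ and $c\ge0$.
\end{itemize}
It is enough to verify $(L)$ for $u$ in a dense subset of $\cc$.

\begin{lemma}\label{lattice}
Assume $(L)$. Then:
\begin{itemize}
\item[(i)] {\bf D3} holds, and every bounded element of $\cc$ is a multiplier.
\item[(ii)] If $\ce$ is quasi-regular, every $f\in C_b(E)$ is a multiplier.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For $\cy$ take the bounded $u\in\cc$ such that $|u|$ has a majorant in $\cf$. Next, $\varphi(u)\in\cc$ whenever $u\in\cc$ and $\varphi$ is continuous and piecewise linear with $\varphi(0)=0$. On a bounded interval we can achieve $|\varphi(t)-t^2|\le\eps|t|$. So the bounded elements of $\cc$ form an algebra $\cc_b$, and $\cc_b$ is dense in $\cc$.

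$(ii)$ By truncation, there are a nest $(E_k)$ of compact sets and versions of countably many elements of $\cc_b$ which are continuous on each $E_k$ and separate its points. The Stone--Weierstrass theorem and a further truncation give $h\in\R+\cc_b$ with $|h|\le\|f\|_\infty$ and $|f-h|\le\eps$ on $E_k$. For $u\in\cc$ we get $N(fu-hu)\le\eps N(u)+2\|f\|_\infty N(u1_{E\setminus E_k})$, which is arbitrarily small by (\ref{weight}).
\end{proof}

Let now $X$ be a Borel right process on $E$ with lifetime $\zeta$ and resolvent $(U_\alpha)$. We assume that it is {\it associated} with $\ce$, i.e. $U_\alpha g$ is a version of $G_\alpha g$. It is {\it properly associated} (in the resolvent sense) if moreover $U_\alpha g$ is $\ce$-q.c. for bounded Borel $g\in H$. Functions vanish at the cemetery $\Delta$. For $p$ and $p_j$ we take the versions given by $U_1$; they separate the points of $E\cup\{\Delta\}$.

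We work under $P^\lambda$, with the augmented natural filtration $(\cm_t)$. The notation $T_n\nearrow T$ refers to stopping times, and $\cg:=\bigvee_n\cm_{T_n}$. The process is
\begin{itemize}
\item[--] {\it $\mu$-standard} if a.s. it has left limits in $E$ on $(0,\zeta)$, and $X_{T_n}\to X_T$ a.s. on $\{T<\zeta\}$ whenever $T_n\nearrow T$;
\item[--] {\it $\mu$-special} if $\cm_T=\cg$ whenever $T_n\nearrow T$;
\item[--] {\it $\mu$-tight} if $\lim_kD_{E\setminus K_k}\ge\zeta$ a.s. for some increasing compact sets $K_k$, where $D_B$ is the entry time of $B$.
\end{itemize}
On a metrizable Lusin space a $\mu$-standard process is $\mu$-tight (\cite{LR}, \cite[IV. Theorem 1.15]{MR}).

If $O\in\cb$ is finely open, then $R^Op:=\E^{\,\cdot}\int_{D_O}^\infty e^{-t}f_o(X_t)\,dt$ is 1-excessive and equals $p$ on $O$. So for decreasing finely open sets $O_k\in\cb$,
\begin{equation}\label{hit}
\lim_kD_{O_k}\ge\zeta\ \mbox{ a.s.}\quad\Longrightarrow\quad N(p1_{O_k})\to0 .
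\end{equation}
A countable family $\Phi$ of bounded, finely continuous Borel functions is called {\it generating} if the topology $\ct_\Phi$ which it generates is finer than $\ct$.

\begin{lemma}\label{paths}
\begin{itemize}
\item[(i)] Let $v\in\cc$ be bounded, Borel and finely continuous. Then $v(X)$ is a.s. c\`adl\`ag, and for $T_n\nearrow T$,
\begin{equation}\label{reg}
\lim_nv(X_{T_n})=\E[v(X_T)\mid\cg]\quad\mbox{a.s. on }\{T<\infty\}.
\end{equation}
\item[(ii)] Let $\Phi$ be generating. Suppose that, for $f\in\Phi$, the process $f(X)$ a.s. has left limits on $(0,\zeta)$, and $f(X_{T_n})\to f(X_T)$ a.s. on $\{T<\zeta\}$ whenever $T_n\nearrow T$. Then $X$ is $\mu$-standard, and there is an $\ce$-nest of compact sets on which all $f\in\Phi$ are continuous.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For $v=U_1g$ with $g\in H$ bounded, this is martingale convergence. Such functions are dense in $\cc$. Let $u$ be the difference between $v$ and one of them. If $|u|\le h\in\cp$, then $e^{-t}h(X_t)$ is a supermartingale which majorizes $e^{-t}|u(X_t)|$ at dyadic times. By dyadic approximation and Fatou's lemma, $\E[e^{-S}|u(X_S)|]\le\|f_o\|N(u)$ for every stopping time $S$. In particular $\eps P^\lambda(\sup_te^{-t}|u(X_t)|>\eps)\le\|f_o\|N(u)$. Both assertions therefore pass to the limit.

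$(ii)$ The family $\Phi$ identifies $(E,\ct_\Phi)$ with a Borel subset of a compact cube. The process $\xi_t=(\liminf_{s\nearrow t}f(X_s))_{f\in\Phi}$ is predictable, and hence so is the set $\Gamma=\{t>0\mid p(X)_{t-}>0,\ \xi_t\notin E\}$. Suppose that $\Gamma$ is not evanescent. The section theorem \cite{DM} gives a predictable time $T$ with graph in $\Gamma$ and $P^\lambda(T<\infty)>0$. Let $(T_n)$ announce $T$. By (\ref{reg}) with $v=p$ we have $P^\lambda(T<\zeta)>0$. But on this event $\xi_T=X_T\in E$, a contradiction.

The nonnegative supermartingale $e^{-t}p(X_t)$ is strictly positive before $\zeta$, so $p(X)_{t-}>0$ on $(0,\zeta)$. Thus $X$ is $\mu$-standard, hence $\mu$-tight, in $\ct_\Phi$. On $\ct_\Phi$-compact sets the two topologies agree, and (\ref{hit}) completes the proof.
\end{proof}

\begin{thm}\label{criterion}
The following assertions hold.
\begin{itemize}
\item[(i)] $X$ is $\mu$-special if and only if $(L)$ holds.
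\item[(ii)] If there is a generating family of multipliers, then $X$ is $\mu$-standard.
\item[(iii)] $X$ is $\mu$-special standard if and only if $(L)$ holds and $\ce$ is quasi-regular. In this case $X$ is properly associated with $\ce$.
\end{itemize}
\end{thm}

\begin{proof}
$(i)$ Assume $(L)$, let $T_n\nearrow T$, and put $\xi=\lim_np_j(X_{T_n})$. By (\ref{reg}), $\xi\wedge c=\E[p_j(X_T)\wedge c\mid\cg]$ on $\{T<\infty\}$ for all rational $c\ge0$. These identities determine the conditional law of $p_j(X_T)$, so $p_j(X_T)=\xi$. Hence $X_T$ is $\cg$-measurable. By the strong Markov property, $\E[\prod_if_i(X_{t_i})\mid\cm_T]$ is a measurable function of $T$, $X_T$ and the $X_{t_i}$ with $t_i<T$. It follows that $\cm_T=\cg$.

Conversely, let $X$ be $\mu$-special and $g\in H$ bounded. It suffices to show that $w=U_1g^+\wedge(c+U_1g^-)=(U_1g)\wedge c+U_1g^-$ lies in $\cc$. This function is 1-excessive, so $w_m=mU_{m+1}w\nearrow w$. Let $T_n$ be the entry time of $\{w-w_n>\eps\}$ and $T=\lim T_n$. On $\{T<\infty\}$ we have $(w-w_m)(X_{T_n})\ge\eps$ for $n\ge m$. Applying (\ref{reg}), with $\cg=\cm_T$, to $U_1g^\pm$ and $w_m$, we get $(w-w_m)(X_T)\ge\eps$ for all $m$. So $T=\infty$ a.s. The 1-excessive functions $e_n=\E^{\,\cdot}[e^{-T_n}w(X_{T_n})]\le w$ therefore tend to $0$ in $H$. Since $w-w_n\le w\wedge\eps+e_n$, we conclude that $N(w-w_n)\to0$.

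$(ii)$ Let $f$ belong to the family. Lemma \ref{paths}$(i)$ applies to $p$, $fp$ and $f^2p$, so $f(X)$ has left limits on $(0,\zeta)$. Let $T_n\nearrow T$. By (\ref{reg}), the event $\{T<\infty,\ \lim p(X_{T_n})>0\}\in\cg$ a.s. contains $\{T<\zeta\}$. On this event $\varphi=\lim f(X_{T_n})$ exists, and expanding the square gives
$$
\E[\,p(X_T)(f(X_T)-\varphi)^2\mid\cg\,]=0 .
$$
Hence $\varphi=f(X_T)$ on $\{T<\zeta\}$, and Lemma \ref{paths}$(ii)$ applies.

$(iii)$ The ``if'' part follows from $(i)$, $(ii)$ and Lemma \ref{lattice}$(ii)$. Let $X$ be $\mu$-special standard and $g\in H$ bounded. Let $\Phi$ consist of $U_\alpha g$, the $p_j$, and countably many continuous functions generating $\ct$. By (\ref{reg}) with $\cg=\cm_T$, Lemma \ref{paths}$(ii)$ applies to $\Phi$. This gives quasi-regularity and proper association.
\end{proof}

Let $(\ca,D(\ca))$ be a semi-Dirichlet form on $H$. It is itself a generalized Dirichlet form, with $\Lambda=0$. We need three facts from \cite[Section 2]{MOR}. Increasing closed sets $F_k$ form an $\ca$-nest if and only if the elements vanishing outside some $F_k$ are dense in $D(\ca)$. If $\ca$ is quasi-regular and $u_n\to u$ in $D(\ca)$, then along a subsequence their q.c. versions converge uniformly on each member of some $\ca$-nest. Finally, in the quasi-regular case the exceptional sets are the null sets of a Choquet capacity, so a Borel set is exceptional if all its compact subsets are.

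The following conditions are taken from \cite{BT}.
\begin{itemize}
\item[(C1)] $\cf\subset D(\ca)$, and $\ca_1(u,u)\le C\,\ce_1(u,u)$ on $\cf$ for some constant $C$.
\item[(C2)] $G_1(H\cap L^\infty)$ is dense in $D(\ca)$.
\end{itemize}
The next lemma is essentially \cite[Lemma 3.2]{BT}. It involves neither $X$ nor the topology.

\begin{lemma}\label{dom}
Assume $(C1)$.
\begin{itemize}
\item[(i)] $\{e\in\cp\mid e\le p\}$ is a bounded subset of $D(\ca)$.
\item[(ii)] If $(C2)$ holds and $N(p1_{E\setminus F_k})\to0$ for increasing sets $F_k\in\cb$, then the elements vanishing outside some $F_k$ are dense in $D(\ca)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $G^{(n)}e=G_1g_n$ with $g_n\ge0$. So $v_n=p-G^{(n)}e\ge0$ satisfies $\ca_1(v_n,v_n)\le C(f_o-g_n,v_n)\le C(f_o,p)$. Now use weak compactness.

$(ii)$ Take $e_k\in\cp$ with $e_k\ge p1_{E\setminus F_k}$ and $\|e_k\|\to0$. Then $p_j-p_j\wedge e_k$ vanishes outside $F_k$ and, by $(i)$, tends weakly to $p_j$ in $D(\ca)$. The $p_j$ span a dense subspace of $D(\ca)$.
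\end{proof}

Let $\cs$ be the set of Borel functions which are 1-excessive for $X$ and dominated by a multiple of $p$. For $O\in\ct$ the function $s_O=R^{E\setminus\overline O}p$ belongs to $\cs$, and $O\subset\{s_O<p\}\subset\overline O$. Thus $p$ and the $s_O$, with $O$ in a countable base, form a generating family $\Phi_o\subset\cs$.

\begin{thm}\label{ref}
Suppose that $\ce$ is associated with a Borel right process $X$ and that $(C1)$, $(C2)$ hold. Then $\ca$ is quasi-regular, and every $s\in\cs$ is $\ca$-q.c.
\end{thm}

\begin{proof}
Let $\cs_o\subset\cs$ be a countable set which contains $\Phi_o$, the $p_j$ and a given element of $\cs$, and is stable under $s\mapsto s\wedge c$ ($c>0$ rational) and $s\mapsto s_k:=kU_{k+1}s$ ($k\in\mathbb N$). Embed $E$ in a compact cube by means of $\cs_o$, and let $\overline E$ be its closure. Then $E$ is Borel in $\overline E$, and each $s\in\cs_o$ has a continuous extension $\overline s$. These extensions separate points and span a dense subspace of $D(\ca)$. So $\ca$ is quasi-regular as a form on $L^2(\overline E,\mu)$.

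It suffices to show that $\overline E\setminus E$ is exceptional for this form. Indeed, there is then an $\ca$-nest of compact subsets of $\overline E$ contained in $E$, and on these sets the topology of $\overline E$ coincides with $\ct$.

Let $B$ be the Borel set of all $y\in\overline E$ such that $\sup_k\overline{s_k}(y)\ne\overline s(y)$ for some $s\in\cs_o$. By Lemma \ref{dom}$(i)$, $s_k\to s$ weakly in $D(\ca)$. Suitable convex combinations of the tails of $(\overline{s_k})$ therefore converge to $\overline s$ strongly and quasi-everywhere. They also converge everywhere to $\sup_k\overline{s_k}$. Hence $B$ is exceptional.

It remains to treat a compact set $K\subset\overline E\setminus(E\cup B)$. Let $O_n$ be its open $1/n$-neighbourhood, $T_n=D_{O_n\cap E}$ and $T=\lim T_n$. Since $s(X)$ is c\`adl\`ag for $s\in\cs_o$, on $\{T<\infty\}$ the points $X_{T_n}$ converge in $\overline E$ to some $\xi\in K$. By (\ref{reg}), $\overline{s_k}(\xi)=\E[s_k(X_T)\mid\cg]$ there. As $\xi\notin B$, we may let $k\to\infty$ and obtain
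$$
\overline s(\xi)=\E[s(X_T)\mid\cg],\qquad s\in\cs_o .
$$
Applied to the functions $s\wedge c$, this gives $s(X_T)=\overline s(\xi)$ for all $s\in\cs_o$. On $\{T<\zeta\}$ we would get $\xi=X_T\in E$, which is impossible. So $T\ge\zeta$ a.s. By (\ref{hit}) and Lemma \ref{dom}$(ii)$, $(\overline E\setminus O_n)_n$ is an $\ca$-nest. Hence $K$ is exceptional.
\end{proof}

\section{Applications}

\subsection{Forms dominating a semi-Dirichlet form}

We first return to the setting of \cite{BT}. In view of (\ref{hit}), their comparison hypothesis implies
\begin{itemize}
\item[(A2)] Every $\ca$-nest is an $\ce$-nest.
\end{itemize}

\begin{thm}\label{a2}
Let $X$ be a Borel right process associated with $\ce$, and assume $(C1)$ and $(A2)$. Suppose that $(C2)$ holds or that $\ca$ is quasi-regular. Then $X$ is $\mu$-tight, $\mu$-special standard and properly associated with $\ce$, and $\ce$ is quasi-regular.
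\end{thm}

\begin{proof}
By Theorem \ref{ref}, $\ca$ is quasi-regular in both cases. Let $s\in\cs$, $s\le p$. The sequence $s_n=nU_{n+1}s$ increases to $s$, and convex combinations of it converge to $s$ in $D(\ca)$. So there is an $\ca$-nest $(F_k)$ such that $s_n\to s$ in $L^\infty(F_k,\mu)$ for each $k$. For large $n$ we get $s-s_n\le p\wedge\eps+p1_{E\setminus F_k}$, and $(A2)$ gives $N(s-s_n)\to0$. Hence $\cs\subset\cc$.

If $u$ is in the span of the $p_j$, then $u\wedge c\in\cs-\cs$. So $(L)$ holds, and $\Phi_o$ consists of multipliers by Lemma \ref{lattice}$(i)$. Now apply Theorem \ref{criterion}.
\end{proof}

\subsection{Perturbation with the generator of a right process}\label{pert}

From now on $(A2)$ is not assumed. We suppose that the sectorial part of $\ce$ is the semi-Dirichlet form $\ca$, so that $(C1)$ and $(C2)$ hold. As always in \cite{St}, $\Lambda$ generates a $C_0$-semigroup of contractions on $H$ which restricts to a $C_0$-semigroup on $D(\ca)$. The space $D(\Lambda)\cap D(\ca)$ is dense in $\cf$, and
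$$
\ce(u,v)=\ca(u,v)-(\Lambda u,v),\qquad u\in D(\Lambda)\cap D(\ca),\ v\in D(\ca).
$$
We assume that $\Lambda$ is associated with a Borel right process $Z$ on $E$, with resolvent kernels $J_\alpha$, and we put $J^{(n)}=nJ_{n+1}$. The existence of $X$ is assumed only where stated.

After multiplying $\ce$ by a constant, we may and do suppose that the semigroup of $\Lambda$ has growth bound less than $1$ on $D(\ca)$. This linear time change affects neither $\cc$ nor the nests. Indeed, $N$ is replaced by an equivalent norm, because $e+(\beta-1)G_1e\in\cp$ if $e$ is $\beta$-excessive, $\beta>1$. Now $J_1$ and $J^{(n)}$ map $D(\ca)$ continuously onto a dense subspace of $\cf$, and $J^{(n)}r\to r$ in $D(\ca)$ for $r\in D(\ca)$.

For $f\in C_b(E)$ let
$$
\eta_n^f(x):=\int_E|f(y)-f(x)|\,J^{(n)}(x,dy).
$$
We consider the following conditions on $Z$.
\begin{itemize}
\item[(Z1)] $Z$ is $\mu$-special.
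\item[(Z2)] $Z$ is {\it stochastically continuous in capacity}: $N(p\,\eta_n^f)\to0$ for all $f$ in some countable subset of $C_b(E)$ which generates $\ct$.
\end{itemize}
For $(Z2)$ it is sufficient that $\eta_n^f\to0$ uniformly on $E$, a condition of Dynkin--Kinney type (cf. \cite{Ki}) which does not involve $\ca$. Uniform convergence on each member of an $\ce$-nest is also sufficient.

\begin{lemma}\label{key}
\begin{itemize}
\item[(i)] For $r\in D(\ca)$ there is a convergent sequence $(z_n)$ in $\cf$ with
\begin{equation}\label{split}
J^{(n)}r=G_1\big(n(r-J^{(n)}r)\big)+z_n ,
\end{equation}
and $N(J^{(n)}r-G^{(n)}r)\to0$. In particular, $r\in\cc$ if and only if $N(r-J^{(n)}r)\to0$.
\item[(ii)] If $v\in\cc$ and $|v|$ is dominated by a multiple of $p$, then $N(v-J^{(n)}v)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Put $r_n=J^{(n)}r$ and define $z_n\in\cf$ by $\ce_1(z_n,\cdot)=\ca(r_n,\cdot)$. Since $r_n\to r$ in $D(\ca)$, $(z_n)$ has a limit $z$ in $\cf$. From $(1-\Lambda)r_n=n(r-r_n)$ we get (\ref{split}). Apply $I-G^{(n)}$ to (\ref{split}) and use $(I-G^{(n)})G_1=G_{n+1}$. The result is
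$$
r_n-G^{(n)}r=z_n-G^{(n)}z_n .
$$
The $N$-norm of the right side is at most $2N(z_n-z)+N(z-G^{(n)}z)$, which tends to $0$ by Lemma \ref{basic}$(i)$.

$(ii)$ Let $|v|\le p$ and $v_k=G^{(k)}v\in\cf$. There are $e_k\in\cp$ with $|v-v_k|\le e_k\le2p$ and $\|e_k\|\to0$. They lie in $D(\ca)$ by Lemma \ref{dom}. Applying $(i)$ to $v_k$ and $e_k$, we get $\limsup_nN(v-J^{(n)}v)\le2\|e_k\|$.
\end{proof}

The next lemma holds for every generalized Dirichlet form. It expresses convergence in $N$ by a condition in which the form no longer appears.

\begin{lemma}\label{flux}
Let $u\in\cf$ be bounded and $0\le w_n\nearrow w\le u$. Suppose that $w_n=G_1g_n+z_n$, where $0\le g_n\in H$ and $z_n\to z$ in $\cf$. Then $N(w-w_m)\to0$ if and only if
\begin{equation}\label{fl}
\lim_{m\to\infty}\limsup_{n\to\infty}\int_{\{w-w_m>\eps\}}g_n\,d\mu=0\quad\mbox{for all }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
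Let $B\in\cb$ and let $\varphi\in\cf$ be bounded. On $B$ we have
$$
G_1(1_Bg_n)\le w_n-z_n\le(\|u\|_\infty+\|\varphi\|_\infty)1_B+|z_n-\varphi| .
$$
Lemma \ref{basic}$(iii)$ gives $\|G_1(1_Bg_n)\|\le(\|u\|_\infty+\|\varphi\|_\infty)N(1_B)+N(z_n-\varphi)$. Since $\varphi$ can be taken close to $z$ in $\cf$, any sequence of Borel sets $B_k'$ satisfies
\begin{equation}\label{small}
N(1_{B_k'})\to0\quad\Longrightarrow\quad\lim_k\limsup_n\|G_1(1_{B_k'}g_n)\|=0 .
\end{equation}
Fix $\eps>0$ and put $O_m=\{w-w_m>\eps\}$ and $v_{mn}=G_1(1_{O_m}g_n)$.

Suppose that $N(w-w_m)\to0$. Then $N(1_{O_m})\to0$, so $\lim_m\limsup_n\|v_{mn}\|=0$. Let $\wh e_k=\wh G_1\wh g_k\nearrow\wh e\ge u$ be as in Lemma \ref{basic}$(ii)$. For $v\in\cf$ we have $|(\wh g_k,v)|=|\ce_1(v,\wh e_k)|\le c\|v\|_\cf$, with $c$ independent of $k$. Hence the numbers
$$
b_k:=\lim_n(\wh e_k,g_n)=(\wh g_k,w-z)\le c\|u-z\|_\cf
$$
increase to a finite limit $b$. Moreover $(\wh e_k,g_n)=(\wh g_k,w_n-z_n)\le b+c\|z-z_n\|_\cf$ for all $k$, so $\limsup_n(\wh e,g_n)\le b$. As $\wh e>\eps$ on $O_m$,
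$$
\eps\int_{O_m}g_n\,d\mu\le(\wh e-\wh e_k,g_n)+(\wh g_k,v_{mn}).
$$
Letting $n\to\infty$ and then $m\to\infty$ leaves at most $b-b_k$ on the right. This proves (\ref{fl}).

Conversely, assume (\ref{fl}). The sets $B_k'=\{\wh G_1f_o>k\}$ satisfy $N(1_{B_k'})\to0$ by Lemma \ref{basic}$(i)$, and
$$
(f_o,v_{mn})\le\|f_o\|\,\|G_1(1_{B_k'}g_n)\|+k\int_{O_m}g_n\,d\mu .
$$
By (\ref{small}), $\lim_m\limsup_n(f_o,v_{mn})=0$. Since $0\le v_{mn}\le w_n-z_n$ and the majorants converge in $H$, it follows that $\lim_m\limsup_n\|v_{mn}\|=0$.

Let $n\ge m$ and $|z_n-z_m|\le e\in\cp$. Outside $O_m$ we have $w_n\le w_m+\eps$, and hence
$$
G_1(1_{E\setminus O_m}g_n)\le G_1g_m+e+\eps .
$$
By Lemma \ref{basic}$(iii)$ this holds on all of $E$, so $w_n-w_m\le v_{mn}+2e+\eps$. As also $0\le w_n-w_m\le u$, we obtain
$$
N(w_n-w_m)\le\|v_{mn}\|+2N(z_n-z_m)+N(u\wedge\eps).
$$
Let $n\to\infty$, using the lower semicontinuity of $N$, then $m\to\infty$, and finally $\eps\to0$.
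\end{proof}

\begin{prop}\label{transfer}
Let $f\in C_b(E)$. The following assertions hold.
\begin{itemize}
\item[(i)] $\ce$ satisfies $(L)$ if and only if $Z$ satisfies $(Z1)$.
\item[(ii)] If $\ca$ is quasi-regular and $N(p\,\eta_n^f)\to0$, then $f$ is a multiplier.
\item[(iii)] If $(L)$ holds and $f$ is a multiplier, then $N(p\,\eta_n^f)\to0$.
\end{itemize}
\end{prop}

\begin{proof}
$(i)$ The process $Z$ is associated with the generalized Dirichlet form $-\Lambda$, whose sectorial part is $0$. Let $N^Z$ and $\cc^Z$ be its norm and space. By Theorem \ref{criterion}$(i)$, $(Z1)$ is condition $(L)$ for $\cc^Z$. The functions $J_1g$, with $g\in D(\ca)$ bounded, are dense both in $\cc$ and in $\cc^Z$. So it suffices to show that
$$
w=J_1g^+\wedge(c+J_1g^-)=(J_1g)\wedge c+J_1g^-
$$
lies in $\cc$ if and only if it lies in $\cc^Z$. This function belongs to $D(\ca)$ and is 1-excessive for $Z$. Hence $w_n=J^{(n)}w\nearrow w\le u:=J_1g^+$, and $g_n=n(w-w_n)\ge0$. By (\ref{split}),
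$$
w_n=J_1g_n=G_1g_n+z_n .
$$
Lemma \ref{flux} therefore applies to both forms, with the same $w_n$ and $g_n$. So $N(w-w_n)\to0$ if and only if $N^Z(w-w_n)\to0$. The second condition means $w\in\cc^Z$. The first means $w\in\cc$, by Lemma \ref{key}$(i)$.

$(ii)$ We may assume $|f|\le1/2$. We first show that
\begin{equation}\label{smooth}
J^{(n)}(fv)\in\cc\quad\mbox{for all }v\in D(\ca).
\end{equation}
The $D(\ca)$-norm of $|v|$ is at most a constant times that of $v$, so $N(J^{(n)}(fv))\le N(J^{(n)}|v|)\le c_n\|v\|_\ca$. Let $(V_\alpha)$ be the resolvent of $\ca$ and $q=V_1f_o$. By density and linearity it suffices to treat the case $|v|\le q$.

The form $\ca$ satisfies $(L)$, because $D(\ca)$ is stable under truncation. By Lemma \ref{lattice}$(ii)$, $f$ is a multiplier for $\ca$. So with $v_k=kV_{k+1}(fv)\in D(\ca)$ we have $|fv-v_k|\le e_k\le q$, where the $e_k$ are 1-excessive for $\ca$ and $\|e_k\|\to0$. By Lemma \ref{dom}$(i)$ with $\ca$ in place of $\ce$, $e_k\to0$ weakly in $D(\ca)$. Passing to convex combinations of the pairs $(v_k,e_k)$, we may assume that $\|e_k\|_\ca\to0$. Then $N(J^{(n)}(fv)-J^{(n)}v_k)\le N(J^{(n)}e_k)\to0$. As $J^{(n)}v_k\in\cf$, this proves (\ref{smooth}).

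Now let $u=J_1g$ with $g\in D(\ca)$, $0\le g\le1$. Such $u$ span a dense subspace of $\cc$. For $\eps>0$,
$$
|J^{(n)}(fu)-fJ^{(n)}u|\le\eta_n^f\wedge J^{(n)}u\le u\wedge\eps+\eps^{-1}u\,\eta_n^f+|J^{(n)}u-u| .
$$
By (\ref{weight}) and Lemma \ref{key}$(i)$, $N(J^{(n)}(fu)-fu)\to0$. So $fu\in\cc$.

$(iii)$ Let $\chi=(p/\delta)\wedge1\in\cc$, where $\delta>0$. Lemma \ref{key}$(ii)$ applies to $\chi$, $f\chi$ and $f^2\chi$. Hence
$$
\gamma_n:=J^{(n)}(f^2\chi)-2fJ^{(n)}(f\chi)+f^2J^{(n)}\chi
$$
satisfies $N(\gamma_n)\to0$. Since $\gamma_n(x)=\int(f(y)-f(x))^2\chi(y)J^{(n)}(x,dy)$, we have
$$
\eta_n^f\le\eps+\eps^{-1}\gamma_n+2\|f\|_\infty(1-J^{(n)}\chi).
$$
As $p(1-\chi)\le p\wedge\delta$, we get $\limsup_nN(p\,\eta_n^f)\le\eps N(p)+2\|f\|_\infty N(p\wedge\delta)$. Let $\eps,\delta\to0$.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $X$ be a Borel right process associated with $\ce=\ca-\Lambda$. Then $\ca$ is quasi-regular, and the following assertions hold.
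\begin{itemize}
\item[(i)] $X$ is $\mu$-special if and only if $(Z1)$ holds.
\item[(ii)] If $(Z2)$ holds, then $X$ is $\mu$-tight and $\mu$-standard.
\item[(iii)] The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is $\mu$-special standard;
\item[(b)] $(Z1)$ holds and $\ce$ is quasi-regular;
\item[(c)] $(Z1)$ and $(Z2)$ hold.
\end{itemize}
In this case $X$ is properly associated with $\ce$.
\end{itemize}
\end{thm}

\begin{proof}
The form $\ca$ is quasi-regular by Theorem \ref{ref}. Assertions $(i)$ and $(ii)$ follow from the corresponding parts of Proposition \ref{transfer} and Theorem \ref{criterion}. Together they give $(c)\Rightarrow(a)$. Theorem \ref{criterion}$(iii)$ gives $(a)\Rightarrow(b)$ and the proper association. Finally, $(b)\Rightarrow(c)$ follows from Lemma \ref{lattice}$(ii)$ and Proposition \ref{transfer}$(i)$, $(iii)$.
\end{proof}

\begin{rem}
Suppose that $(Z1)$ holds and that $(t,x)\mapsto\E^xf(Z_t)$ is jointly continuous for $f\in C_b(E)$. Since
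\begin{equation}\label{cs}
(\eta_n^f)^2\le J^{(n)}(f^2)-2fJ^{(n)}f+f^2,
\end{equation}
$\eta_n^f\to0$ uniformly on compact sets. So $X$ is $\mu$-special standard if and only if it is $\mu$-tight.
\end{rem}

\subsection{Existence of the process and time-dependent forms}

We keep the setting of subsection \ref{pert} and add a condition of Feller type.
\begin{itemize}
\item[(Z3)] The set $\{J_\alpha1_K\ge\eps\}$ is compact for all compact $K$ and all $\alpha,\eps>0$.
\end{itemize}

\begin{thm}\label{exist}
Assume $(Z1)$, $(Z2)$ and $(Z3)$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\ce$ is associated with a Borel right process;
\item[(b)] $\ca$ is quasi-regular;
\item[(c)] $\ce$ is quasi-regular.
\end{itemize}
Every process as in $(a)$ is $\mu$-tight, $\mu$-special standard and properly associated with $\ce$.
\end{thm}

\begin{proof}
Theorem \ref{main} gives $(a)\Rightarrow(b)$ and the last assertion. By Proposition \ref{transfer}$(i)$ and Lemma \ref{lattice}$(i)$, conditions $(L)$ and {\bf D3} hold. So $(c)\Rightarrow(a)$ by Stannat's theorem.

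Assume $(b)$, and let $(K_k)$ be any $\ca$-nest of compact sets. For $\chi=(p/\delta)\wedge1\in\cc\cap D(\ca)$ choose $\chi_k\to\chi$ in $D(\ca)$ with $\chi_k=0$ outside $K_k$. Then
$$
0\le1-J^{(n)}1_{K_k}\le(1-\chi)+|\chi-J^{(n)}\chi|+J^{(n)}|\chi-\chi_k| .
$$
Let $k\to\infty$, then $n\to\infty$ (Lemma \ref{key}), then $\delta\to0$. This gives
\begin{equation}\label{gap}
\lim_n\lim_kN\big(p(1-J^{(n)}1_{K_k})\big)=0 .
\end{equation}
Hence suitable finite unions of the compact sets $\{J^{(n)}1_{K_k}\ge1/2\}$ form an $\ce$-nest.

Let $v$ be an $\ca$-q.c. Borel version of $p_j$ with $0\le v\le1$, and choose $(K_k)$ so that $v$ is continuous on each $K_k$. We have
$$
J^{(n)}(v1_{K_k})\le J^{(n)}v\le1-J^{(n)}((1-v)1_{K_k}).
$$
The left side equals $\int_0^1J^{(n)}1_{K_k\cap\{v\ge t\}}\,dt$, so it is upper semicontinuous by $(Z3)$. Likewise the right side is lower semicontinuous. By Hahn's insertion theorem there is a continuous function $h$ between them. The two sides differ by $1-J^{(n)}1_{K_k}$. So by (\ref{gap}) and Lemma \ref{key} there are $h_i\in C_b(E)$ with $N(p(p_j-h_i))\le4^{-i}$.

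Observe that if functions $d_i$ are continuous on each member of an $\ce$-nest $(E_k)$ and $N(pd_i)\le2\cdot4^{-i}$, then the sets $E_k\cap\bigcap_{i\ge k}\{|d_i|\le2^{-i}\}$ again form an $\ce$-nest. With $d_i=h_{i+1}-h_i$ this shows that $p_j$ has an $\ce$-q.c. version $\widetilde p_j$. In particular $p$ has one, and $\widetilde p>0$ quasi-everywhere because $N(p1_{\{p<\delta\}})\le N(p\wedge\delta)\to0$.

Finally, let $f$ be one of the functions in $(Z2)$. Then $fp\in\cc$ by Proposition \ref{transfer}$(ii)$. By the observation, $f\widetilde p$ is quasi-everywhere a limit of linear combinations of the $\widetilde p_j$. Hence the $\widetilde p_j$ separate the points outside an exceptional set, and $(c)$ holds.
\end{proof}

\begin{cor}\label{feller}
The conclusions of Theorem \ref{exist} hold in each of the following cases:
\begin{itemize}
\item[(i)] $E$ is locally compact and $Z$ has a Feller semigroup on $C_0(E)$;
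\item[(ii)] $E$ is a separable Banach space and $Z$ is a L\'evy process;
\item[(iii)] $Z_t=\theta_t(Z_0)$ for a jointly continuous flow $(\theta_t)_{t\in\R}$ on $E$.
\end{itemize}
\end{cor}

\begin{proof}
In each case $Z$ is a Borel Hunt process, so $(Z1)$ holds. We claim that $\eta_n^f\to0$ uniformly for a family of functions $f$ generating $\ct$; a countable subfamily then gives $(Z2)$. In case $(i)$ take $f\in C_0(E)$ and use (\ref{cs}). In case $(ii)$ take $f$ bounded and Lipschitz. In case $(iii)$ take $f=\int_0^\eps\varphi\circ\theta_s\,ds$ with $\varphi\in C_b(E)$, so that $|f\circ\theta_t-f|\le2t\|\varphi\|_\infty$. These functions generate $\ct$. Indeed, given $x\in O\in\ct$, choose $\eps$ and a neighbourhood $O'$ of $x$ with $\theta_{-s}(O')\subset O$ for $0\le s\le\eps$. If $\varphi\ge0$ vanishes outside $O'$ and $\varphi(x)>0$, then $x\in\{f>0\}\subset O$.

In each case $J_\alpha1_K$ is a decreasing limit of continuous functions, so $\{J_\alpha1_K\ge\eps\}$ is closed. In case $(i)$ it is compact because $J_\alpha1_K$ has a majorant in $C_0(E)$. In case $(ii)$ it lies in $K-K'$, where $K'$ is compact and $J_\alpha(0,E\setminus K')<\eps$. In case $(iii)$ it lies in $\bigcup_{0\le s\le t}\theta_{-s}(K)$ for large $t$. Thus $(Z3)$ holds.
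\end{proof}

We turn to the time-dependent case. Let $S$ be a metrizable Lusin space with a $\sigma$-finite measure $m$. Let $a^t$, $t\in\R$, be semi-Dirichlet forms on $L^2(S,m)$ with a common domain $W$, normed by $\|v\|_W^2=a^0_1(v,v)$. Suppose that $a^t(u,v)$ is measurable in $t$ and that, for some $c>0$,
$$
\|u\|_W^2\le c\,a^t_1(u,u),\qquad|a^t_1(u,v)|\le c\|u\|_W\|v\|_W .
$$
The {\it time-dependent Dirichlet form} $\ce$ on $E=\R\times S$, $\mu=dt\otimes m$, is given by
$$
D(\ca)=L^2(\R;W),\qquad\ca(u,v)=\int_\R a^t(u(t),v(t))\,dt,\qquad\Lambda=\partial_t .
$$
For regular Dirichlet forms $a^t$ a process was constructed in \cite{O}; see also \cite{St}. Here no regularity is assumed.

\begin{cor}\label{time}
Every Borel right process associated with a time-dependent Dirichlet form $\ce$ is $\mu$-tight, $\mu$-special standard and properly associated with $\ce$. Such a process exists if and only if $\ce$ is quasi-regular, and this holds if and only if $a^0$ is quasi-regular.
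\end{cor}

\begin{proof}
The time shift is a continuous flow. By Corollary \ref{feller} it remains to show that $\ca$ is quasi-regular if and only if $a^0$ is.

Let $a^0$ be quasi-regular. The products $\varphi\otimes v$, with $\varphi\in C_c(\R)$ and $v\in W$, are total in $D(\ca)$. So $([-k,k]\times K_k)_k$ is an $\ca$-nest whenever $(K_k)$ is an $a^0$-nest, and $\varphi\otimes v$ is $\ca$-q.c. if $v$ is $a^0$-q.c. Countably many such products separate points quasi-everywhere, since $W$ contains a q.c. function which is strictly positive quasi-everywhere.

Conversely, let $(K_k)$ be an $\ca$-nest of compact sets, on each of which a dense sequence $(u_j)$ in $D(\ca)$ is continuous and separates points. Fix $0<\varphi\in L^2(\R)$, and let $v$ run through a countable dense subset of $W$. Approximate $\varphi\otimes v$ by members of $(u_j)$, and also by functions vanishing outside some $K_k$. Along subsequences, both approximations converge in $W$ for almost every $t$. So for almost every $t$ the sections of the $K_k$ form an $a^0$-nest and the $u_j(t,\cdot)$ are dense in $W$. Hence $a^0$ is quasi-regular.
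\end{proof}

\begin{rem}
Theorem \ref{main} needs neither a product state space nor a common domain. Let $E$ be any Borel subset of $\R\times S$ which is invariant under forward time shifts, for instance an increasing domain (cf. \cite{RT}), and let $Z$ be the shift. Then $(Z1)$ holds because $Z$ is deterministic. Condition $(Z2)$ holds with bounded Lipschitz functions of $t$ and bounded continuous functions on $S$. So for any $\mu$ and $\ca$ as in subsection \ref{pert}, an associated right process is $\mu$-special standard, and $\ce$ is then quasi-regular.
\end{rem}

\subsection{Counterexamples}\label{counter}

All four examples are in the setting of subsection \ref{pert}. In the first two, $E=\R^2$, $\mu$ is Lebesgue measure, $\ca(u,v)=\frac12\int\partial_xu\,\partial_xv\,dt\,dx$, and $Y$ is space-time Brownian motion. In the last two, $\ca=0$, so that $X=Z$, and $\mu$ is again Lebesgue measure.

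\begin{ex}
{\it Comparison with a time-dependent process cannot replace $(Z2)$.} Let $\Theta(t,x)=(t,x)$ for $t<0$ and $\Theta(t,x)=(t,-x)$ for $t\ge0$. This involution preserves $\mu$ and $\ca$. Conjugating $Y$ and the time shift by $\Theta$, we obtain right processes $X$ and $Z$ as in Theorem \ref{main}, and $(Z1)$ holds.

The parts of the paths of $X$ and $Y$ in $\{t<0\}$ have the same law, and their parts in $\{t\ge0\}$ have equivalent laws. So $X$ and $Y$ have the same nests and the same $\mu$-polar sets. But $X$ jumps at the predictable time at which it reaches $\{t=0\}$. Hence $X$ is not $\mu$-standard, and by Theorem \ref{main} $\ce$ is not quasi-regular.
\end{ex}

\begin{ex}
{\it The Hunt property of $Z$ cannot replace $(Z2)$.} Let $I_n=(-2^{-n},-2^{-n-1})$, and let $\varphi_n:\R\to[0,1]$ be continuous, zero outside $I_n$ and equal to $1$ on its middle third. Choose $\delta_n$ so small that during a time $|I_n|/3$ Brownian motion oscillates by more than $\delta_n$ with probability at least $1-2^{-n}$. Let $\psi_n:\R\to[0,1]$ be continuous and equal to $1$ on $\delta_n\mathbb Z$, with $A_n=\{\psi_n>0\}$ of measure at most $2^{-n}$. Give $E$ the topology generated by the Euclidean one and by
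$$
f(t,x)=\sum_n\varphi_n(t)\psi_n(x).
$$
The function $f$ is Euclidean continuous on $\{t<0\}$ and zero on $\{t\ge0\}$, so $X=Y$ is still a right process. Let $Z$ be the time shift, except that it rests on the null set $\R\times\limsup A_n$. All its paths are continuous in the new topology. By the Borel--Cantelli lemma, however, $f(X)$ oscillates between $0$ and $1$ as $X$ approaches $\{t=0\}$. So $X$ has no left limit there, and $\ce$ is not quasi-regular, although $\ca$ is.
\end{ex}

\begin{ex}
{\it Condition $(Z1)$ cannot be omitted.} Let $X$ be uniform motion to the right on $\R$, killed with probability $1/2$ on arrival at $0$. Then $(Z2)$ holds and $X$ is standard. The domain $\cf$ consists of the $u\in H^1(\R\setminus\{0\})$ with $u(0-)=u(0+)/2$. Every nest eventually contains each bounded interval, so q.c. functions are continuous. The continuous elements of $\cf$ vanish at $0$ and are not dense. Thus $\ce$ is not quasi-regular.
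\end{ex}

\begin{ex}
{\it A quasi-regular form without a standard process.} Let $E=(-\infty,0]\cup[1,2)\cup[3,4)$. Let $X$ move to the right at unit speed and be killed on reaching $2$ or $4$. Instead of arriving at $0$ it jumps to $1$ or to $3$, with probability $1/2$ each. Started at $0$, it stays there. The domain $\cf$ consists of the functions which are in $H^1$ on each of the three intervals and satisfy
$$
u(2-)=u(4-)=0,\qquad 2u(0)=u(1)+u(3).
$$
They are continuous on $E$ and separate its points. The compact sets $[-k,0]\cup[1,2-\frac1k]\cup[3,4-\frac1k]$ form a nest, so $\ce$ is quasi-regular. Every associated right process has the law of $X$ under $P^\lambda$, and therefore jumps at the predictable time $-X_0$ on $\{X_0<0\}$. None of them is $\mu$-standard.
\end{ex}

\begin{thebibliography}{99}\small

\bibitem{BB} L. Beznea, N. Boboc, {\it Potential Theory and Right Processes}, Kluwer, 2004.

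\bibitem{BCR} L. Beznea, I. C\^{\i}mpean, M. R\"ockner, Construction of Hunt processes by the Lyapunov method and applications to generalized Mehler semigroups, arXiv:2410.04861.

\bibitem{BT} L. Beznea, G. Trutnau, On the quasi-regularity of non-sectorial Dirichlet forms by processes having the same polar sets, arXiv:1012.2227.

\bibitem{DM} C. Dellacherie, P.-A. Meyer, {\it Probabilities and Potential}, North-Holland, 1978.

\bibitem{Fi} P.J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms, {\it Potential Anal.} 15 (2001), 151--185.

\bibitem{GS} R.K. Getoor, M.J. Sharpe, Naturality, standardness, and weak duality for Markov processes, {\it Z. Wahrsch. Verw. Gebiete} 67 (1984), 1--62.

\bibitem{Ki} J.R. Kinney, Continuity properties of sample functions of Markov processes, {\it Trans. Amer. Math. Soc.} 74 (1953), 280--302.

\bibitem{LJ} Y. Le Jan, Quasi-continuous functions and Hunt processes, {\it J. Math. Soc. Japan} 35 (1983), 37--42.

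\bibitem{LR} T. Lyons, M. R\"ockner, A note on tightness of capacities associated with Dirichlet forms, {\it Bull. London Math. Soc.} 24 (1992), 181--184.

\bibitem{MOR} Z.M. Ma, L. Overbeck, M. R\"ockner, Markov processes associated with semi-Dirichlet forms, {\it Osaka J. Math.} 32 (1995), 97--119.

\bibitem{MR} Z.M. Ma, M. R\"ockner, {\it Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.

\bibitem{O} Y. Oshima, On a construction of Markov processes associated with time dependent Dirichlet spaces, {\it Forum Math.} 4 (1992), 395--415.

\bibitem{PT} V. Peil, G. Trutnau, Existence and approximation of Hunt processes associated with generalized Dirichlet forms, arXiv:1103.3126.

\bibitem{RT} F. Russo, G. Trutnau, About a construction and some analysis of time inhomogeneous diffusions on monotonely moving domains, {\it J. Funct. Anal.} 221 (2005), 37--82.

\bibitem{St} W. Stannat, The theory of generalized Dirichlet forms and its applications in analysis and stochastics, {\it Mem. Amer. Math. Soc.} 142 (1999), no. 678.

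\end{thebibliography}

\end{document}
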